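\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\dive}{div}

\title{The Singular Set in the Fractional Plasma Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Allen's theorem that the singular set of the free boundary for
\[
 (-\Delta)^s u=\lambda(u-\gamma)_+
\]
has Hausdorff dimension at most $n-2$. The Taylor expansion of a potential replaces the frequency function and the dimension reduction. The proof also shows that the singular set is countably $(n-2)$-rectifiable.
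\end{abstract}

\maketitle

\section{Introduction}

The equation $-\Delta u=\lambda u_+$ is a simple model for a confined plasma occupying the set $\{u>0\}$. Existence of solutions was treated in \cite{t77}, and the free boundary in \cite{ks78}. Allen \cite{A} introduced the nonlocal version
\begin{equation}\label{e:p}
 (-\Delta)^s u=\lambda(u-\gamma)_+ \ \text{ in }\Omega\subset\R^n,\qquad u=0\ \text{ on }\partial\Omega .
\end{equation}
After extension to one more variable and subtraction of $\gamma$, a solution of \eqref{e:p} satisfies, with $a=1-2s$,
\begin{equation}\label{e:eigen}
 \dive(y^a\nabla u)=0\ \text{ for }y>0,\qquad -\lim_{y\to0}y^au_y=\lambda u_+\ \text{ on }\Omega,
\end{equation}
together with
\begin{equation}\label{e:do}
 u_y\le0 .
\end{equation}
Write $f=u(\cdot,0)$. Where $\nabla f\ne0$ the implicit function theorem describes the free boundary. The main theorem of \cite{A}, Theorem 7.1 there, concerns the singular set
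\begin{equation}\label{e:S}
 S_u:=\{x\in\Omega\cap\partial\{f<0\}\mid \nabla f(x)=0\}.
\end{equation}
It states that $\H^\tau(S_u)=0$ for all $\tau>n-2$ whenever $u$ satisfies \eqref{e:eigen} and \eqref{e:do}. The argument in \cite{A} combines a Schauder bootstrap, an Almgren type monotonicity formula, compactness of rescalings, a classification of blow-ups by the boundary Harnack principle, and Federer's dimension reduction.

Here we prove the theorem, for all $n\ge1$ and $0<s<1$, with none of these tools. Expanding a Riesz kernel shows that at each singular point $f$ is asymptotic to a quadratic form with positive trace. When the form has rank at least two, there is a plane of directions along which singular points cannot approach, and the dimension bound follows at once.

Most of our work concerns forms of rank one, where the argument of \cite{A} is incomplete (we refer throughout to the arXiv version). Lemmas 7.2 and 7.3 there use that membership in $\partial\{f<0\}$ passes to blow-up limits, which does not follow from $C^{1}$ convergence. Consider $x_2^2-\varphi(x_1)$, where $\varphi\ge0$ is smooth and vanishes exactly on a Cantor set of positive length. For this function the set \eqref{e:S} has dimension $n-1=1$, although the blow-up $x_2^2$ at each of its points is nowhere negative. We exclude such behavior for solutions by the same kernel expansion and the maximum principle in one complex variable.

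We know of no other treatment of these points. Nodal sets for related equations were studied with monotonicity formulas in \cite{STT} and \cite{DO}. In \cite{DO}, where the boundary term has the opposite sign, the bound obtained for singular points whose blow-up depends on $y$ is $n-1$. Under \eqref{e:do} every point of $S_u$ is of that kind.

Several of our ideas are borrowed. Polynomial expansions were used to bound singular zero sets in \cite{CF}, and Lemma \ref{l:taylor} is a rough form of Sawyer's kernel estimate \cite{Saw}. The use of the Riesz potential, and of a Hopf lemma for $y^au_y$, comes from \cite{A}. Expansion to high order around a square, outside a set of dimension $n-2$, was carried out for the obstacle problem in \cite{FRS} and \cite{FZ}. Our iteration, with a superlinear gain and a summable loss of radius, follows the pattern familiar from KAM theory.

\subsection{Outline}
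Section \ref{s:pot} recalls three linear facts and estimates the Taylor expansion of a potential. Section \ref{s:exp} applies the estimate to solutions. Section \ref{s:one} treats points of rank one. Section \ref{s:sing} contains the main result, Theorem \ref{t:main}. For points of rank at least two, only Section \ref{s:pot}, Proposition \ref{p:quad} and Section \ref{s:sing} are needed. No result of \cite{A} is used in the proofs.

\subsection{Notation}
We fix $0<s<1$, $a=1-2s$ and $\lambda>0$. Until Section \ref{s:sing} we assume $n\ge2$. Points of $\R^{n+1}$ are written $X=(x,y)$, and $x\in\R^n$ is identified with $(x,0)$.

- $B_r$ is the ball of radius $r$ about $0$ in $\R^{n+1}$, $B_r^+:=B_r\cap\{y>0\}$ and $B_r':=B_r\cap\{y=0\}$.

- $H^1(a,U)$ is the Sobolev space for the measure $y^a\,dX$ on $U$.

- $g_\pm:=\max(\pm g,0)$.

- $p:=n/s$. Then $p>2$, and $|z|^{2s-n}\in L^{p'}_{\rm loc}(\R^n)$ for the conjugate exponent $p'$.

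- $[g]_\beta:=\big\||z|^{-\beta}g\big\|_{L^p(B_1')}$.

- For $E\subset\R^n$, $\Tan(E,x)$ is the compact set of all limits of $\pm(x_\nu-x)/|x_\nu-x|$ with $x_\nu\in E\setminus\{x\}$ and $x_\nu\to x$.

\section{Extension and Potentials}\label{s:pot}

We say that $v$ is \emph{$a$-harmonic in $B_r^+$ with Neumann datum $g$} if $v\in H^1(a,B_\rho^+)$ for all $\rho<r$ and
\[
 \int_{B_r^+}y^a\nabla v\cdot\nabla\phi=\int_{B_r'}g\phi\qquad\text{for all }\phi\in C_c^\infty(B_r).
\]
Equation \eqref{e:eigen} is understood in this sense near each point of $\Omega$, with $g=\lambda f_+$, where $f\in L^2_{\rm loc}$ is the trace of $u$. From now on $u$ satisfies \eqref{e:eigen} and \eqref{e:do}. These conditions are preserved by rigid motions in $x$, by multiplication by positive constants and, up to a change of $\lambda$, by dilations. When studying a point of $\Omega$ we may therefore assume that it is the origin and that $u$ is a solution in $B_2^+$.

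We use three standard facts about the linear equation. The first two are from \cite{cs07}, and the third is \cite[Theorem 1.1]{STV}. The constants $c_s$ and $c_{n,s}$ are positive.
\begin{enumerate}
\item[(i)] Each $\phi\in H^{2s}(\R^n)$ is the trace of an $a$-harmonic function in $\{y>0\}$ with Neumann datum $c_s(-\Delta)^s\phi$. Here $(-\Delta)^s$ is the Fourier multiplier $|\xi|^{2s}$.
\item[(ii)] If $g\in L^2(\R^n)$ has compact support, then $c_{n,s}\int|X-z|^{2s-n}g(z)\,dz$ is $a$-harmonic with Neumann datum $g$.
\item[(iii)] If $v$ is $a$-harmonic in $B_1^+$ with Neumann datum $0$, then its even reflection belongs to $C^\infty(B_1)$.
\end{enumerate}
By (ii) and (iii),
\begin{equation}\label{e:riesz}
 u(X)=v(X)+\lambda c_{n,s}\int_{B_1'}|X-z|^{2s-n}f_+(z)\,dz\quad\text{in }B_1^+,
\end{equation}
with $v$ smooth in $B_1$ and even in $y$. Such a formula holds near every point of $\Omega$. By Young's inequality it improves $f\in L^m_{\rm loc}$ to $f\in L^{\tilde m}_{\rm loc}$, where $1/\tilde m=(1/m-1/p)_+$. After finitely many steps $f$ is locally bounded, and then \eqref{e:riesz} shows that $u$ is continuous up to $\{y=0\}$.

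By a \emph{kernel} we mean a holomorphic function $\kappa$ on $\C\setminus(-\infty,0]$, real on $(0,\infty)$, with $|\kappa(w)|\le C|w|^{s-n/2}$ for $|w|\le4$. The basic example is $w^{s-n/2}$.

\begin{lemma}\label{l:taylor}
Let $\kappa$ be a kernel, let $\beta\ge1$, and assume $[g]_\beta<\infty$. Put
\[
 \Phi(X)=\int_{B_1'}\kappa(|X-z|^2)g(z)\,dz .
\]
There are homogeneous polynomials $\Phi_j$ of degree $j$, $0\le j<\beta$, even in $y$, such that for $|X|\le1$
\[
 |\Phi_j(X)|\le C(j+1)^n[g]_j|X|^j,\qquad
 \Big|\Phi(X)-\sum_{j<\beta}\Phi_j(X)\Big|\le C\beta^{n+1}[g]_\beta|X|^\beta .
\]
The constant $C$ depends only on $n$, $s$ and $\kappa$.
\end{lemma}

\begin{proof}
Fix $z\in B_1'\setminus\{0\}$. Let $K_j(X,z)$ be the term of degree $j$ in the Taylor series of $\kappa(|X-z|^2)$ at $X=0$. It is even in $y$. If the unit vector $\omega$ makes the angle $\vartheta$ with $z$, then on the line $X=\zeta\omega$
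\[
 |X-z|^2=(|z|-\zeta e^{i\vartheta})(|z|-\zeta e^{-i\vartheta}).
\]
For complex $\zeta$ with $|\zeta|<|z|$, both factors have real part at least $|z|-|\zeta|>0$. So $\kappa$ of their product is holomorphic in $\zeta$ and bounded by $C(|z|-|\zeta|)^{2s-n}$. Put $t=|X|/|z|$. The Taylor series thus converges to $\kappa(|X-z|^2)$ when $t<1$, and Cauchy's estimate on the circle $|\zeta|=\frac{j+1}{j+2}|z|$ gives, for all $X$,
\begin{equation}\label{e:Kj}
 |K_j(X,z)|\le C(j+1)^n\,t^j\,|z|^{2s-n}.
\end{equation}
It follows that
\begin{equation}\label{e:rem}
 \Big|\kappa(|X-z|^2)-\sum_{j<\beta}K_j(X,z)\Big|\le C\beta^{n+1}t^\beta\big(|z|^{2s-n}+|x-z|^{2s-n}\big).
\end{equation}
Indeed, if $t\le1-\frac1{2\beta}$ we sum \eqref{e:Kj} over $j\ge\beta$. Otherwise $t^j\le2t^\beta$ for $0\le j\le\beta$, and we bound each term on the left separately. Now set $\Phi_j=\int_{B_1'} K_j(\cdot,z)g(z)\,dz$, integrate \eqref{e:Kj} and \eqref{e:rem} against $|g|$, and use H\"older's inequality.
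\end{proof}

\section{Interior Expansions of Solutions}\label{s:exp}

We first find the leading term of $f$ at a singular point. This is the only place where \eqref{e:do} enters.

\begin{proposition}\label{p:quad}
If $0\in S_u$, then $f(x)=q(x)+O(|x|^{2+s/2})$ for a quadratic form $q$ with $\Delta q>0$.
\end{proposition}

\begin{proof}
We know that $f=o(|x|)$. Suppose $f=O(|x|^\beta)$ with $1\le\beta\le2$. Then $[f_+]_{\beta+s/2}<\infty$, so \eqref{e:riesz} and Lemma \ref{l:taylor} give $u=Q+O(|X|^{\beta+s/2})$, where $Q$ is a polynomial of degree at most two which is even in $y$. Since $f=o(|x|)$, $Q$ has no constant or linear term. Hence $\beta$ may be replaced by $\min(2,\beta+s/2)$. Starting from $\beta=1$ we reach $\beta=2$ in finitely many steps, and so
\[
 u=q(x)-by^2+O(|X|^{2+s/2}).
\]
As the locally uniform limit of $r^{-2}u(rX)$, the polynomial $q-by^2$ solves the first equation in \eqref{e:eigen}. This means $\Delta q=2(1+a)b$, and it remains to show $b>0$.

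The function $w=-y^au_y\ge0$ solves $\dive(y^{-a}\nabla w)=0$ in $B_1^+$. If $w\equiv0$, then $f$ is harmonic and $f_+=0$ in $B_1'$. As $f(0)=0$, this forces $f\equiv0$ there, contrary to $0\in\partial\{f<0\}$. So $w>0$ by the strong maximum principle. The function
\[
 \psi=y^{1+a}\Big(\frac18-|x|^2+\frac n{3+a}y^2\Big)
\]
solves the same equation as $w$. It is nonpositive on the bottom and the side of the cylinder $\{|x|<\frac12,\ 0<y<\frac1{2n}\}$, and $w\ge\delta\psi$ on the top for some $\delta>0$. Hence $w\ge\delta\psi$ in the cylinder. On the axis this gives $u_y(0,y)\le-\delta y/8$, so $b\ge\delta/16$.
\end{proof}

Formula \eqref{e:riesz} cannot give expansions of high order, because $f_+$ vanishes only to second order. We therefore write $f_+=f+f_-$ and regard $f_-$ as the source. The next lemma is proved by the nested ball argument of \cite{MN}.

\begin{lemma}\label{l:analytic}
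Let $v$ be $a$-harmonic in $B_1^+$ with Neumann datum $\lambda v+g$, where $\sup|\partial^\alpha g|\le C^{|\alpha|+1}|\alpha|!$ for all $\alpha$. Then $v(\cdot,0)$ is real analytic near $0$.
\end{lemma}

\begin{proof}
For $\phi$ supported in $B_r$, the Cauchy--Schwarz inequality in $y$ gives
\begin{equation}\label{e:trace}
 \int_{B_r'}\phi^2\le\frac{r^{2s}}{2s}\int_{B_r^+}y^a|\nabla\phi|^2 .
\end{equation}
Fix $r$ with $(\lambda+1)r^{2s}\le s$. Testing with $\eta^2v$, for a cutoff $\eta$ supported in $B_r$, we get
\[
 \int_{B_r^+}y^a|\nabla(\eta v)|^2\le\int_{B_r^+}y^av^2|\nabla\eta|^2+(\lambda+1)\int_{B_r'}\eta^2v^2+\int_{B_r'}\eta^2g^2 .
\]
By \eqref{e:trace} the middle term can be absorbed on the left. If $\|\cdot\|_\rho$ is the norm of $L^2(B_\rho^+,y^a\,dX)$, we obtain
\[
 \|\nabla v\|_{\rho-\delta}\le C\delta^{-1}\|v\|_\rho+C\sup|g|\qquad(0<\delta<\rho\le r).
\]
By difference quotients in $x$, the same estimate holds for each pair $\partial_x^\alpha v$, $\partial^\alpha g$. Applying it up to $j$ times with $\delta=r/(2j)$, we bound the $H^1(a,B_{r/2}^+)$ norm of $\partial_x^\alpha v$ by $(Cj)^j$ for all $|\alpha|<j$. Now \eqref{e:trace} and the Sobolev embedding in $\R^n$ give $|\partial_x^\alpha v|\le C^{|\alpha|+1}|\alpha|!$ on $B_{r/4}'$.
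\end{proof}

\begin{proposition}\label{p:rep}
There is a kernel $\kappa$ such that
\[
 h(x):=f(x)-\int_{B_1'}\kappa(|x-z|^2)f_-(z)\,dz
\]
is real analytic near $0$.
\end{proposition}

\begin{proof}
We sum the Neumann series for the inverse of $c_s(-\Delta)^s-\lambda$ by means of the heat kernel. For $w>0$ put
\[
 \kappa(w)=\int_0^1m(t)\,(4\pi t)^{-n/2}e^{-w/(4t)}\,dt,\qquad
 m(t)=\sum_{j\ge1}\Big(\frac{\lambda}{c_s}\Big)^j\frac{t^{js-1}}{\Gamma(js)} .
\]
The substitution $t=1/\sigma$ gives $\kappa(w)=\int_1^\infty\tilde m(\sigma)e^{-w\sigma/4}\,d\sigma$, where $\tilde m$ is holomorphic off $(-\infty,0]$ and $|\tilde m(\sigma)|\le C|\sigma|^{n/2-s-1}$ for $|\sigma|\ge\frac12$. Rotating the path to $\sigma=1+\rho e^{i\vartheta}$, $\rho>0$, with $|\vartheta|<\frac{3\pi}4$, continues $\kappa$ analytically to $|\arg w+\vartheta|<\frac\pi2$. For $|\arg w|<\pi$ and $|w|\le4$, the choice $\vartheta=-\frac34\arg w$ gives
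\[
 |\kappa(w)|\le C\int_0^\infty(1+\rho)^{n/2-s-1}e^{-|w|\rho/6}\,d\rho\le C|w|^{s-n/2},
\]
since $n/2>s$. So $\kappa$ is a kernel.

The function $K(x)=\kappa(|x|^2)$ is integrable, and $\widehat K(\xi)=\int_0^1m(t)e^{-t|\xi|^2}dt$. For $c_s|\xi|^{2s}\ge2\lambda$ the same integral over $(0,\infty)$ is a geometric series with sum $\lambda/(c_s|\xi|^{2s}-\lambda)$, and the part over $(1,\infty)$ is $O(e^{-|\xi|^2})$. Therefore
\[
 (c_s|\xi|^{2s}-\lambda)\widehat K(\xi)=\lambda+O(e^{-|\xi|})\quad\text{on }\R^n .
\]
Let $\mu=f_-\chi_{B_1'}$ and $\phi=K*\mu$. Then $\phi\in H^{2s}(\R^n)$ and $c_s(-\Delta)^s\phi=\lambda\phi+\lambda\mu-g$ with $\widehat g=O(e^{-|\xi|})$. By Fourier inversion $g$ satisfies the bounds in Lemma \ref{l:analytic}. Let $V$ be the extension of $\phi$ given by (i). As $f_+=f+f_-$, the function $v=u-V$ has Neumann datum $\lambda v+g$ on $B_1'$. Its trace is $h$, so Lemma \ref{l:analytic} finishes the proof.
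\end{proof}

\begin{corollary}\label{c:high}
There are constants $C$ and $0<R<1$, depending on $u$ but not on $\beta$, with the following property. If $\beta\ge1$ and $[f_-]_\beta<\infty$, there are homogeneous polynomials $f_j$ of degree $j$, $0\le j<\beta$, such that for $|x|\le R$
\[
 \begin{aligned}
 |f_j(x)|&\le C(j+1)^n\big([f_-]_j+R^{-j}\big)|x|^j,\\
 \Big|f(x)-\sum_{j<\beta}f_j(x)\Big|&\le C\beta^{n+1}\big([f_-]_\beta+R^{-\beta}\big)|x|^\beta .
 \end{aligned}
\]
\end{corollary}

\begin{proof}
Choose $R$ so that on $B_{2R}'$ the function $h$ is the sum of its homogeneous Taylor terms $h_j$, with $|h_j(x)|\le C(|x|/2R)^j$. Apply Lemma \ref{l:taylor} to $f-h$ and add the two expansions.
\end{proof}

The $f_j$ are the Taylor terms of $f$ at $0$, so they do not depend on $\beta$. We write $\|f_j\|=\max_{|x|=1}|f_j(x)|$.

\section{Points of Rank One}\label{s:one}

We call $E\subset\Omega$ a \emph{uniform set of double zeros} if for some $N$
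\begin{equation}\label{e:double}
 |f(z)|\le N|z-x|^2\qquad\text{whenever }x\in E,\ z\in\Omega,\ |z-x|<1/N .
\end{equation}
The following proposition rules out the example in the introduction.

\begin{proposition}\label{p:one}
Assume $f=x_n^2+O(|x|^{2+s/2})$. Let $E$ be a uniform set of double zeros such that $\Tan(E,0)$ contains every unit vector orthogonal to $e_n$. Then $f\ge0$ near $0$.
\end{proposition}

The idea is as follows. Suppose that $f$ is within $\delta$ of a Taylor polynomial. The double zeros force the minimum of that polynomial across the valley $\{x_n\approx0\}$ to be of size $\delta$ as well. Then $f_-$ has height $\delta$ and width $\sqrt\delta$, so its $L^p$ norm is of size $\delta^{1+1/(2p)}$, and Corollary \ref{c:high} returns a better polynomial. We must keep the radius of validity from shrinking to zero as this is repeated. The next lemma does so by trading a small part of the order of vanishing for most of the lost radius.

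\begin{lemma}\label{l:pl}
Let $0<\eps<\frac12$, $k>0$ and $d\ge0$. Let $M$ be continuous on the sector $\{\Re\zeta\ge\eps^2|\Im\zeta|\}$ and holomorphic in its interior, with $|M|\le1$. If $|M(\xi)|\le e^{k(d-\xi)}$ for real $\xi\ge0$, then
\[
 |M(\xi)|\le e^{k(\eps d-(1-2\eps)\xi)}\qquad\text{for }\xi\ge0 .
\]
\end{lemma}

\begin{proof}
We may assume $d>0$. Write $\zeta=\xi+i\eta$. The function $U=\xi+k^{-1}\log|M|$ is subharmonic, $U\le\xi$ everywhere, and $U\le d$ on the real axis. In the upper and in the lower half of the sector, $U-\eps^2|\eta|$ is subharmonic, grows at most linearly, and is at most $d$ on the boundary. Each half has opening less than $\pi/2$, so $U\le d+\eps^2|\eta|$ by the Phragm\'en--Lindel\"of principle.

Let $L=d/\eps$. The rectangle $\{\eps d\le\xi\le L,\ |\eta|\le L\}$ lies in the sector. We have $U-\eps d\le0$ on its left side and $U-\eps d\le d$ on the other three. Hence $U-\eps d$ lies below the harmonic function $d(\eta^2+2L\xi-\xi^2)/L^2$ in the rectangle. Taking $\eta=0$ gives $U(\xi)\le\eps d+2\eps\xi$ for $\eps d\le\xi\le L$. The same bound follows from $U\le\xi$ when $\xi\le\eps d$, and from $U\le d$ when $\xi\ge L$.
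\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one}]
Fix the constants
\[
 c=\Big(1+\frac1{2p}\Big)^{-1/2},\qquad \eps=\frac{1-c}2<\frac1{10}.
\]
We use the coordinates $x=t(\omega\cos\theta+e_n\sin\theta)$, where $t=|x|$, $|\theta|\le\pi/2$, and $\omega$ is a unit vector orthogonal to $e_n$. We usually suppress $\omega$; all estimates are uniform in it. Put $F(t,\theta)=t^{-2}f(x)$, which is bounded for $t\le1$. When the Taylor terms $f_j$ exist for $j<k+2$, put
\[
 F_k(t,\theta)=t^{-2}\sum_{j<k+2}f_j(x)=\sin^2\theta+\sum_{3\le j<k+2}t^{j-2}P_j(\theta).
\]
Here $P_j$ is a real trigonometric polynomial of degree at most $j$, bounded on $\R$ by $\|f_j\|$. A pair of real numbers $k\ge s/4$ and $0<r\le R$ is \emph{admissible} if
\begin{equation}\label{e:adm}
 \begin{aligned}
 \|f_j\|\,r^{j-2}&\le\eps^2j^{-4}&&\text{for }3\le j<k+2,\\
 |F-F_k|&\le\eps^2(t/r)^k&&\text{for }0<t\le r .
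 \end{aligned}
\end{equation}
By hypothesis $(s/4,r_0)$ is admissible when $r_0$ is small. In Steps 1--3 we fix an admissible pair $(k,r)$ and construct the next one.

\smallskip
\emph{Step 1: The minimum $M(t):=\min_{|\theta|\le1/4}F_k(t,\theta)$ extends holomorphically.}
Write $t=re^{-\zeta}$ and consider the convex set
\[
 D=\{(\zeta,\theta)\in\C^2\mid |\theta|\le\tfrac14,\ |\Im\theta|\le\Re\zeta\}.
\]
Bernstein's inequality gives $|P_j^{(l)}(\theta)|\le j^l\|f_j\|e^{j|\Im\theta|}$. Since $e^{1/2}\sum_{j\ge3}j^{-2}<1$, it follows from \eqref{e:adm} that $F_k-\sin^2\theta$ and its partial derivatives in $(\zeta,\theta)$ of order at most two are bounded by $\eps^2$ on $D$. So $\Psi=\theta-\frac12\partial_\theta F_k$ satisfies
\[
 |\partial_\theta\Psi|\le\tfrac12,\qquad|\partial_\zeta\Psi|\le\tfrac12\eps^2,\qquad|\Psi(\zeta,0)|\le\tfrac12\eps^2\qquad\text{on }D.
\]
As $\Psi(\Re\zeta,\Re\theta)$ is real, we deduce
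\[
 |\Psi|\le\tfrac14,\qquad|\Im\Psi|\le\tfrac12|\Im\theta|+\tfrac12\eps^2|\Im\zeta| .
\]
Hence $\Psi(\zeta,\cdot)$ is a contraction of the slice $\{\theta\mid(\zeta,\theta)\in D\}$ into itself whenever $\Re\zeta\ge\eps^2|\Im\zeta|$ or $\Re\zeta\ge\frac14$. Its fixed point $\theta_*$ is the uniform limit of the iterates of $0$, which are entire in $t$ and continuous in $(t,\omega)$.

For real $0<t\le r$ the point $\theta_*$ is real, and $1\le\partial_\theta^2F_k\le3$ on $[-\frac14,\frac14]$. Thus $M=F_k(t,\theta_*)$ and
\begin{equation}\label{e:convex}
 \tfrac12(\theta-\theta_*)^2\le F_k(t,\theta)-M(t)\le\tfrac32(\theta-\theta_*)^2\qquad(|\theta|\le\tfrac14).
\end{equation}
The formula $M=F_k(t,\theta_*)$ extends $M$ as a function of $\zeta$ to the sector of Lemma \ref{l:pl}, and as a function of $t$ to the disc $|t|\le re^{-1/4}$. On both sets it is continuous, holomorphic in the interior, and bounded by $1$.

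\smallskip
\emph{Step 2: $M$ vanishes to order $k$.}
Let $x\in E\setminus\{0\}$ be close to $0$, with coordinates $(t,\theta_0,\omega)$. Since $f(x)=0$, we have $\theta_0\to0$ as $t\to0$. With $\delta=(t/r)^k$, \eqref{e:double} and \eqref{e:adm} give
\[
 |F_k(t,\theta)|\le N(\theta-\theta_0)^2+\delta\qquad(|\theta|\le\tfrac14).
\]
Taylor's formula between $\theta_0$ and $\theta_0+\sqrt\delta$ then shows that $|\partial_\theta F_k(t,\theta_0)|\le(N+4)\sqrt\delta$. So $|\theta_0-\theta_*|\le(N+4)\sqrt\delta$, and \eqref{e:convex} at $\theta=\theta_0$ yields
\begin{equation}\label{e:onE}
 M(t,\omega)=O(t^k)\qquad\text{as }x\to0\text{ in }E .
\end{equation}

Expand $M=\sum_lb_l(\omega)t^l$ in the disc. The $b_l$ are continuous, and $b_l(-\omega)=(-1)^lb_l(\omega)$ because $F_k$ is unchanged when $t$, $\theta$ and $\omega$ all change sign. Suppose that $l<k$ is the least index with $b_l\not\equiv0$. Then $M=b_l(\omega)t^l+O(t^{l+1})$, so by \eqref{e:onE} $b_l$ vanishes at each $\omega\in\Tan(E,0)$. By hypothesis this is every $\omega$, a contradiction. Therefore $b_l\equiv0$ for all $l<k$.

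By the Schwarz lemma in the disc and the bound $|M|\le1$, the inequality
\begin{equation}\label{e:d}
 |M(t,\omega)|\le(e^dt/r)^k\qquad\text{for all }0<t\le r\text{ and all }\omega
\end{equation}
holds with $d=\frac14$. Let $d\in[0,\frac14]$ be the least number for which it holds. Since $1-2\eps=c$ and $\eps\le c/3$, Lemma \ref{l:pl} gives
\begin{equation}\label{e:rho}
 |M(t)|\le(t/\rho)^{ck}\quad\text{for }0<t\le r,\qquad\text{where }\rho:=re^{-d/3}.
\end{equation}

\smallskip
\emph{Step 3: The next admissible pair.}
Put $k'=k/c$. Let $t\le\rho$, and now let $\delta=(t/\rho)^{ck}$. For $|\theta|\ge\frac14$, \eqref{e:adm} gives $F\ge\sin^2\frac14-2\eps^2>0$. For $|\theta|\le\frac14$, \eqref{e:adm}, \eqref{e:convex} and \eqref{e:rho} give $F\ge\frac12(\theta-\theta_*)^2-2\delta$. Hence
\begin{equation}\label{e:neg}
 F_-\le2(t/\rho)^{ck}\qquad(0<t\le\rho),
\end{equation}
and $F_-$ vanishes unless $|\theta-\theta_*|\le2\sqrt\delta$. The measure on the unit sphere is $\cos^{n-2}\theta\,d\theta\,d\omega$, so by the choice of $c$
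\[
 \|F_-(t,\cdot)\|_{L^p(S^{n-1})}\le C\delta^{1+\frac1{2p}}=C(t/\rho)^{k'}\qquad(0<t\le\rho).
\]
Because $F$ is bounded, this norm is at most $C(t/\rho)^l$ for all $0<t\le1$ and $0\le l\le k'$. Integration in $t$ gives $[f_-]_{l+2}\le C\rho^{-l}$ for these $l$. As $\rho\le R$, Corollary \ref{c:high} with $\beta=k'+2$ yields
\[
 \begin{aligned}
 \|f_j\|\,\rho^{j-2}&\le Cj^n&&\text{for }3\le j<k'+2,\\
 |F-F_{k'}|&\le C(k'+2)^{n+1}(t/\rho)^{k'}&&\text{for }0<t\le R,
 \end{aligned}
\]
with $C$ independent of $k$ and $r$. Fix $A$ so large that $C(k/c+2)^{n+4}e^{-A\sqrt k}\le\eps^2$ for all $k\ge s/4$. Then
\begin{equation}\label{e:next}
 (k',r')=\big(k/c,\ \rho\,e^{-A/\sqrt k}\big)
\end{equation}
is admissible. Indeed, the conditions in \eqref{e:adm} with $j<k+2$ persist because $r'\le r$. In the remaining ones, replacing $\rho$ by $r'$ gains a factor $e^{-A\sqrt k}$ or better.

\smallskip
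\emph{Step 4: The radii stay bounded below.}
Iterate \eqref{e:next} from $(s/4,r_0)$. We obtain admissible pairs $(k_i,r_i)$ with $k_i=c^{-i}s/4$, and corresponding $M_i$, $d_i$, $\rho_i$. For $t\le\rho_{i+1}$, \eqref{e:adm} gives
\[
 |M_i-M_{i+1}|\le\max_{|\theta|\le1/4}|F_{k_i}-F_{k_{i+1}}|\le(t/\rho_{i+1})^{k_i},
\]
while \eqref{e:rho} gives $|M_{i+1}|\le(t/\rho_{i+1})^{k_i}$. So $|M_i|\le2(t/\rho_{i+1})^{k_i}$. This also holds for $\rho_{i+1}\le t\le r_i$, since $|M_i|\le1$. By the minimality of $d_i$ in \eqref{e:d},
\[
 d_i\le\log\frac{r_i}{\rho_{i+1}}+\frac{\log2}{k_i}=\frac{d_i+d_{i+1}}3+\frac A{\sqrt{k_i}}+\frac{\log2}{k_i}.
\]
The last two terms are summable in $i$. Summing over $i\le I$ and using $d_{I+1}\le\frac14$, we bound $\sum_{i\le I}d_i$ independently of $I$. Since $\log(r_i/r_{i+1})=d_i/3+A/\sqrt{k_i}$, the radii $r_i$ decrease to some $r_\infty>0$. For $t<r_\infty$, \eqref{e:neg} gives $F_-\le2(t/r_\infty)^{ck_i}\to0$. Thus $f\ge0$ in $B_{r_\infty}'$.
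\end{proof}

\section{The Singular Set}\label{s:sing}

We can now prove \cite[Theorem 7.1]{A}, together with rectifiability.

\begin{theorem}\label{t:main}
Let $n\ge1$, and let $u$ satisfy \eqref{e:eigen} and \eqref{e:do}. Then
\[
 \H^\tau(S_u)=0\qquad\text{for every }\tau>n-2 .
\]
More precisely, $S_u$ is empty if $n=1$, at most countable if $n=2$, and a countable union of Lipschitz images of subsets of $\R^{n-2}$ if $n\ge3$.
\end{theorem}

The proof uses two lemmas, in which $n\ge2$.

\begin{lemma}\label{l:plane}
Let $E\subset S_u$ be a uniform set of double zeros, and let $x\in E$. Then some two-dimensional subspace of $\R^n$ is disjoint from $\Tan(E,x)$.
\end{lemma}

\begin{proof}
Take $x=0$, and let $q$ be the form in Proposition \ref{p:quad}. Suppose $x_\nu\in E$, $x_\nu\to0$ and $x_\nu/|x_\nu|\to\omega$. For fixed $z$ and large $\nu$, \eqref{e:double} gives $|f(x_\nu+|x_\nu|z)|\le N|x_\nu|^2|z|^2$. Dividing by $|x_\nu|^2$ and passing to the limit, we get $|q(\omega+z)|\le N|z|^2$, so $\nabla q(\omega)=0$. Hence $\Tan(E,0)\subset\ker D^2q$.

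If $q$ has rank at least two, take any plane orthogonal to $\ker D^2q$. Otherwise, since $\Delta q>0$, we may rotate and multiply $u$ by a positive constant so that $q=x_n^2$. Because $0\in\partial\{f<0\}$, Proposition \ref{p:one} provides a unit vector $\omega\perp e_n$ with $\pm\omega\notin\Tan(E,0)$. Take the plane spanned by $\omega$ and $e_n$.
\end{proof}

The second lemma is the classical cone criterion for rectifiability; compare \cite[Chapter 15]{Mat}.

\begin{lemma}\label{l:cone}
Let $E\subset\R^n$. Assume that for every $x\in E$ some two-dimensional subspace $\Pi$ is disjoint from $\Tan(E,x)$. Then $E$ is a countable union of Lipschitz images of subsets of $\R^{n-2}$.
\end{lemma}

\begin{proof}
Since $\Tan(E,x)$ is compact, $\Pi$ can be chosen from a fixed countable dense family of planes. Let $\pi$ be the orthogonal projection onto $\Pi^\perp$. By the definition of $\Tan(E,x)$ there is a positive integer $l$ such that
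\[
 |z-x|\le l\,|\pi(z-x)|\qquad\text{for all }z\in E\text{ with }|z-x|<1/l .
\]
Sort the points $x\in E$ by the pair $(\Pi,l)$, and cut each class into countably many pieces of diameter less than $1/l$. On each piece $\pi$ is injective and has a Lipschitz inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $n\ge2$. For each positive integer $N$, let $E_N$ be the set of $x\in S_u$ at which \eqref{e:double} holds. By Proposition \ref{p:quad}, $S_u=\bigcup_NE_N$. By Lemmas \ref{l:plane} and \ref{l:cone}, each $E_N$ is a countable union of Lipschitz images of subsets of $\R^{n-2}$. Such images are $\H^\tau$-null for $\tau>n-2$, and contain at most one point when $n=2$.

If $n=1$, regard $u$ as a solution on $\Omega\times\R$ which does not depend on $x_2$. Its singular set $S_u\times\R$ is at most countable, so $S_u$ is empty.
\end{proof}

\end{document}
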